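\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\module}{-mod}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\cF}{{\mathscr{F}}}
\newcommand{\cH}{{\mathscr{H}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\VIC}{{\mathrm{VIC}}}
\newcommand{\SI}{{\mathrm{SI}}}
\newcommand{\GL}{{\mathrm{GL}}}
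\newcommand{\q}{{\mathsf{Q}}}
\newcommand{\s}{{\mathsf{S}}}

\title{Injective modules in representation stability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study injective modules, in characteristic 0, over EI categories of monomorphisms which satisfy the transitivity and bijectivity conditions of Gan and Li. We classify these modules, and give necessary and sufficient conditions for all projective modules to be injective and for all finitely generated modules to have finite injective resolutions. Both conditions hold for VI and VIC over any finite ring, for SI over any finite commutative ring, and for the orthogonal and unitary categories over finite fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Conventions}
We fix a field $k$ of characteristic 0. Modules over a category $\C$ are functors from $\C$ to $k$-vector spaces, and the finitely generated ones form the category $\C\module$. As in \cite{GL}, the projective module $n\mapsto k\C(m,n)$ is written $k\C e_m$. We put $\Z_+=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The vector space with basis $X$ is denoted by $kX$ or $k[X]$, and its elements are also viewed as finitely supported functions on $X$.

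\subsection{Main results}
Gan and Li proved that finitely generated projective modules over the categories $\FI_G$ and $\VI$ are injective \cite[Theorem 1.5]{GL}. For $\FI_G$ they also classified the finitely generated injective modules and constructed finite injective resolutions \cite[Theorem 1.7]{GL}. Their argument depends on a separate calculation of the coinduction functor for each category, and they asked whether combinatorial properties of the category could replace the calculation \cite[Section 7.1]{GL}. We determine exactly when such results hold in the following class.

\begin{definition}
Let $\C$ be a category with object set $\Z_+$ such that each $\C(m,n)$ is finite, is nonempty exactly when $m\leqslant n$, and $G_n=\C(n,n)$ is a group. Fix $\alpha_n\in\C(n,n+1)$ for every $n$. We call $\C$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] all morphisms are monomorphisms;
\item[(A2)] $G_n$ acts transitively on $\C(m,n)$ whenever $m\leqslant n$;
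\item[(A3)] for each $m$, the map $G_n\backslash \C(m,n)^2\to G_{n+1}\backslash \C(m,n+1)^2$ induced by $\alpha_n$ is bijective for all large $n$.
\end{itemize}
\end{definition}

Conditions (A2) and (A3) are the transitivity and bijectivity conditions of \cite{GL-Noeth}. By \cite[Theorem 3.7]{GL-Noeth}, they imply that $\C$ is locally Noetherian: submodules of finitely generated modules are finitely generated.

An admissible category has a limit group. Let $F_N$ be the group of sequences $(g_j)_{j\geqslant N}$ with $g_j\in G_j$ and $g_{j+1}\alpha_j=\alpha_jg_j$. By (A1), dropping the first term embeds $F_N$ in $F_{N+1}$, and composition with $\alpha_n$ embeds $\C(m,n)$ in $\C(m,n+1)$. Set
\begin{equation*}
G=\bigcup_N F_N,\qquad X_m=\bigcup_n \C(m,n).
\end{equation*}
Then $G$ acts on $X_m$. Let $U_m$ be the stabilizer of the identity morphism $x_m\in X_m$. A subgroup of $G$ is \emph{open} if it contains some $U_m$. A representation of $G$ over $k$ is \emph{smooth} if all its vectors have open stabilizers.

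\begin{theorem} \label{thm:smooth}
Suppose that $\C$ is admissible, and $A$ is an open subgroup of $G$. Then $k[G/A]$ is injective in the category of smooth representations of $G$.
\end{theorem}

The proof, in Section \ref{sec:inj}, rests on a spectral gap estimate for finite groups with few double cosets. It uses no knowledge of the groups $G_n$ or of their characters.

\begin{definition}
(i) We say that $\C$ satisfies the \emph{closure condition} if, for all $m$ and $n$, every point of $X_m$ with finite $U_n$-orbit lies in $\C(m,n)$.

(ii) We say that $\C$ satisfies the \emph{support condition} if for each open subgroup $K$ there exists $l$ such that, for all $n\geqslant l$, every point of $G/K$ with finite $U_n$-orbit is moved by some element of $F_n$ to a point fixed by $U_l$.
\end{definition}

\begin{theorem} \label{thm:selfinj}
Suppose that $\C$ is admissible. Then every projective $\C$-module is injective if and only if $\C$ satisfies the closure condition.
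\end{theorem}

An open subgroup $K$ is \emph{self-commensurating} if the base point is the only point of $G/K$ with finite $K$-orbit. Given such a $K$ and a finite dimensional irreducible smooth representation $\sigma$ of $K$, put $M(K,\sigma)=kG\otimes_{kK}\sigma$. The spaces $M(K,\sigma)^{U_n}$ form a $\C$-module $I(K,\sigma)$; see Subsection \ref{subsec:adj}.

\begin{theorem} \label{thm:class}
Suppose that $\C$ is admissible.

(i) Every injective $\C$-module is a direct sum of finite dimensional injective modules and modules $I(K,\sigma)$. Each $I(K,\sigma)$ is injective and indecomposable, and it determines the pair $(K,\sigma)$ up to conjugacy and isomorphism.

(ii) The following are equivalent:
\begin{itemize}
\item[(a)] every finitely generated $\C$-module has a finite injective resolution in $\C\module$;
\item[(b)] $\C\module$ has enough injectives;
\item[(c)] $\C$ satisfies the support condition.
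\end{itemize}
\end{theorem}

We prove Theorem \ref{thm:selfinj} in Section \ref{sec:inj} and Theorem \ref{thm:class} in Section \ref{sec:class}. Section \ref{sec:sharp} shows that neither the closure condition nor the support condition is automatic, and that (A3) cannot be replaced by local Noetherianity in Theorem \ref{thm:selfinj}.

\subsection{Applications}
Let $R$ be a nonzero finite ring and $\F$ a finite field. In each category below, the object $n$ stands for a finite abelian group $E_n$, and morphisms are certain injective additive maps.

\begin{definition} \label{def:classical}
The \emph{classical categories} are the following.
\begin{enumerate}
\item $\VI(R)$. Here $E_n=R^n$, and morphisms are split linear injections.
\item $\VIC(R)$. Here $E_n=R^n\oplus (R^n)^*$, and morphisms are the maps $f\oplus p^*$, where $f:R^m\to R^n$ and $p:R^n\to R^m$ are linear and $pf=1$.
\item $\SI(R)$, for $R$ commutative. Here $E_n=R^{2n}$, and morphisms are linear maps preserving the standard symplectic forms.
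\item The orthogonal and unitary categories over $R=\F$. Here $E_0$ is a fixed finite dimensional quadratic or hermitian space whose associated sesquilinear form is nondegenerate, $E_n$ is the orthogonal sum of $E_0$ and $n$ hyperbolic planes, and morphisms are isometric embeddings.
\end{enumerate}
\end{definition}

Inserting a new first coordinate (or pair of coordinates) gives a functor $\iota:\C\to\C$ with $\iota(n)=n+1$. Following \cite{GL}, let $\s$ be restriction along $\iota$, and let $\q$ be its right adjoint, the coinduction functor.

\begin{theorem} \label{thm:classical}
Suppose that $\C$ is a classical category. Then $\C$ is admissible, and:

(i) every projective $\C$-module is injective;

(ii) every finitely generated $\C$-module has a finite injective resolution in $\C\module$;

(iii) $\q(k\C e_m)$ is injective and has $k\C e_{m+1}$ as a direct summand, for all $m$.
\end{theorem}

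Part (iii) extends the characteristic 0 case of \cite[Theorem 1.4]{GL}. Here it is a consequence of (i), whereas in \cite{GL} it is the main step towards (i).

Over a field the classification becomes explicit. By a \emph{space} we mean a finite dimensional $\F$-vector space $D$ with the same kind of structure as $E_n$, \emph{degenerate structures being allowed}. The structure is nothing for $\VI$, a decomposition $D_+\oplus D_-$ with a bilinear pairing $D_+\times D_-\to\F$ for $\VIC$, and an alternating, quadratic or hermitian form in the other cases. Let $\Emb(D,E_n)$ be the set of linear injections preserving this structure.

\begin{theorem} \label{thm:field}
Suppose that $\C$ is a classical category over $R=\F$.

(i) The indecomposable injective $\C$-modules of infinite dimension are the modules
\begin{equation*}
n\longmapsto k\Emb(D,E_n)\otimes_{k\Aut(D)}\sigma,
\end{equation*}
one for each isomorphism class of spaces $D$ and each irreducible representation $\sigma$ of $\Aut(D)$. Such a module is projective if and only if $D\cong E_m$ for some $m$.

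(ii) If $V$ is finitely generated in degrees $\leqslant m$, then there is a complex $0\to V\to I^0\to\cdots\to I^d\to0$ with finite dimensional homology, where $d\leqslant\dim_\F E_m$ and each $I^j$ is a finite direct sum of the modules in (i).
\end{theorem}

In particular, the assertion of \cite[Theorem 1.7(i)]{GL}, that a finitely generated injective module is a sum of a finite dimensional module and a projective module, is false for $\VIC$ and $\SI$. For example, $n\mapsto k[\F^{2n}\setminus\{0\}]$ is a torsion-free injective $\SI(\F)$-module which is not projective. Theorems \ref{thm:classical} and \ref{thm:field} are proved in Section \ref{sec:classical}.

\subsection{Bibliographical remarks}
For $\FI$, injectivity of projectives, the classification of injectives and finiteness of injective dimension are due to Sam and Snowden \cite{SS-GL}. The last two results were left open for $\VI(\F)$ in \cite{GL} and were proved by Nagpal \cite{Nagpal}; bounds were then given in \cite{GL-Bounds}. Zeng \cite{Zeng} treated products of copies of $\FI$. Pol and Strickland \cite[Proposition 15.1]{PolS} proved that projectives and torsion-free injectives coincide for multiplicative global families of finite groups. By Pontryagin duality their result covers finite $\Z/N$-modules and injections, and so it overlaps with ours for $\VI(\Z/N)$. Injectivity of projectives is a hypothesis of the general theory in \cite{GLX}. For what survives in positive characteristic, see \cite{Ganapathy}.

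The categories $\VIC(R)$ and $\SI(R)$ come from Putman and Sam \cite{PS}. Over finite fields and in characteristic 0, multiplicity stability for $\VIC$ was proved in \cite{GW}, and bounds on syzygies for both categories in \cite{MW}. As far as we know, Theorems \ref{thm:smooth}, \ref{thm:selfinj} and \ref{thm:class} are new, and so are Theorems \ref{thm:classical} and \ref{thm:field} for $\VIC$, $\SI$ and the orthogonal and unitary categories, even over a field.

Several ingredients are borrowed. The passage from categories to smooth representations is standard; see \cite{DLLX}. Lemma \ref{lem:length} uses the counting argument of \cite{GL-Noeth}, which also appears in \cite{YBK}. The pairs $(K,\sigma)$ are the parameters in Tsankov's classification of irreducible unitary representations of oligomorphic groups \cite{Tsankov}. The weak closure arguments in Lemmas \ref{lem:weak}, \ref{lem:weaklimit} and \ref{lem:cogen} follow ideas of \cite{Tsankov, BIT}, and Proposition \ref{prop:commute} is a variant of a theorem of Jahel and Tsankov \cite{JT}. We prove the versions that we need. Deducing a spectral gap from angles between fixed subspaces is a known method in the study of property (T); see \cite{Kassabov}. Our contribution is Proposition \ref{prop:gap} and its use to extend homomorphisms which are not known to be bounded.

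\section{Preliminaries} \label{sec:prelim}

In this section, $\C$ is an admissible category.

\subsection{The limit group}
By (A3), the number of orbits of $G_N$ on $\C(m,N)^2$ has a bound $r(m)$ independent of $N$. Precomposition with a morphism $l\to m$ is a $G$-map $X_m\to X_l$.

\begin{lemma} \label{lem:group}
(i) The homomorphism $F_N\to G_N$, $g\mapsto g_N$, is surjective with kernel $F_N\cap U_N$, and $F_N$ normalizes $U_N$.

(ii) The group $G$ is transitive on $X_m$, and $U_n$ fixes $\C(m,n)$ pointwise. Consequently $U_0\supseteq U_1\supseteq\cdots$, and open subgroups are closed under conjugation and finite intersection.

(iii) For $N\geqslant n$, the image of $U_n\cap F_N$ in $G_N$ has at most $r(n)$ double cosets.

(iv) If $K$ and $L$ are open, then $K$ has finitely many orbits on $G/L$.
\end{lemma}

\begin{proof}
Given $g_j\in G_j$, condition (A2) provides $g_{j+1}$ with $g_{j+1}\alpha_j=\alpha_jg_j$. Thus $F_N\to G_N$ is surjective, and $G$ is transitive on $X_m$. The rest of (i) follows from the equality $gx_N=x_Ng_N$ for $g\in F_N$. The rest of (ii) follows from the equality $\beta=x_n\beta$ for $\beta\in\C(m,n)$. The image in (iii) is the stabilizer of a point of the transitive $G_N$-set $\C(n,N)$, so its double cosets correspond to orbits on $\C(n,N)^2$. Finally, any finite subset of $X_n^2$ lies in some $\C(n,N)^2$. Hence $G$ has at most $r(n)$ orbits on $X_n^2$, which gives (iv).
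\end{proof}

By (i), if $W$ is a smooth representation, then $F_N$ preserves $W^{U_N}$ and acts on it through the finite group $G_N$.

\begin{lemma} \label{lem:length}
Every finitely generated smooth representation has finite length.
\end{lemma}

\begin{proof}
It is enough to treat $kX_m$. For large $N$, a finite strictly increasing chain of subrepresentations of $kX_m$ meets $k\C(m,N)$ in a strictly increasing chain of $kG_N$-submodules. The length of the semisimple module $k\C(m,N)$ is at most the dimension of its endomorphism algebra, which is at most $r(m)$.
\end{proof}

\subsection{A pair of adjoint functors} \label{subsec:adj}
For a $\C$-module $V$, let $\Phi(V)$ be the direct limit of the spaces $V(n)$ along the morphisms $\alpha_n$. The group $G$ acts on $\Phi(V)$, and $U_n$ fixes the image of $V(n)$. So $\Phi$ is an exact functor to smooth representations, and $\Phi(k\C e_m)=kX_m$.

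For a smooth representation $W$, define a $\C$-module $\Psi(W)$ by
\begin{equation*}
\Psi(W)(n)=\Hom_G(kX_n,W)=W^{U_n}.
\end{equation*}
Here $\alpha_n$ acts by inclusion, and an element of $G_n$ acts as any lift of it to $F_n$. In this notation $I(K,\sigma)=\Psi(M(K,\sigma))$.

\begin{lemma} \label{lem:adj}
The functor $\Psi$ is right adjoint to $\Phi$, and $\Phi\Psi(W)=W$. Moreover:

(i) $\Psi$ takes injective objects to injective objects;

(ii) if $V\subseteq\Psi(W)$ is a submodule and $\Phi(V)$ is essential in $W$, then $V$ is essential in $\Psi(W)$.
\end{lemma}

\begin{proof}
The groups $G_n$ and the morphisms $\alpha_n$ generate $\C$. So a homomorphism $V\to\Psi(W)$ is a compatible family of $F_n$-equivariant maps $V(n)\to W^{U_n}$, and this is the same as a $G$-map $\Phi(V)\to W$. Smoothness of $W$ gives $\Phi\Psi(W)=W$, and exactness of $\Phi$ gives (i). If $V'$ is a nonzero submodule of $\Psi(W)$, then $\Phi(V')\neq0$. Hence $\Phi(V\cap V')=\Phi(V)\cap\Phi(V')\neq0$, which proves (ii).
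\end{proof}

The kernel of the unit $V\to\Psi\Phi(V)$ is the \emph{torsion submodule} of $V$. By (A2), a finitely generated module $V$ with $\Phi(V)=0$ is finite dimensional.

\subsection{Facts about injective modules}
We use three known facts. First, a finite dimensional $\C$-module has a finite resolution by finite dimensional injective $\C$-modules \cite[Lemma 2.6]{GL}. Second, an injective object of $\C\module$ is injective among all $\C$-modules \cite[Corollary 2.2]{GL}. Third, since $\C$ is locally Noetherian, direct sums of injective modules are injective, and every injective module is a direct sum of indecomposable ones \cite[Chapitre IV]{Gabriel}.

\section{Projections onto fixed vectors} \label{sec:gap}

This section is independent of $\C$. Hilbert spaces are real, and $P_K$ denotes the orthogonal projection onto the vectors fixed by a group $K$.

\subsection{Groups with finitely many double cosets}
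Let $\Gamma$ be a group acting by linear isometries on a Hilbert space $\cH$, and let $B$ be a subgroup with $B\backslash\Gamma/B$ finite. For $w\in\cH^B$, let $\Sigma(w)$ be the weak closure of $\Gamma w$. It is weakly compact and $\Gamma$-stable.

\begin{lemma} \label{lem:weak}
Let $w\in\cH^B$.

(i) The inner product takes finitely many values on $\Sigma(w)\times\Sigma(w)$. In particular, distances between distinct points of $\Sigma(w)$ are bounded away from $0$.

(ii) A weakly closed subset of $\Sigma(w)$ on which the norm is constant is finite.
\end{lemma}

\begin{proof}
The number $\langle gw,hw\rangle$ depends only on $Bg^{-1}hB$, and the inner product is weakly continuous in each variable separately. This proves (i). On a sphere, the weak and norm topologies agree. So a set as in (ii) is compact and discrete.
\end{proof}

We call a subgroup $K\supseteq B$ \emph{connected} (relative to $B$) if no proper subgroup of finite index in $K$ contains $B$. Only finitely many subgroups contain $B$, as each is a union of double cosets. Hence every subgroup containing $B$ has a connected subgroup of finite index.

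If $K$ and $L$ are connected, then so is $J=\langle K,L\rangle$. Indeed, a subgroup of finite index in $J$ which contains $B$ meets $K$ and $L$ in subgroups of finite index, and therefore contains both.

\begin{lemma} \label{lem:weaklimit}
If $K$ is connected and $w\in\cH^B$, then $P_Kw$ lies in the weak closure of $Kw$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weak}(i), the weak closure of $Kw$ has an element $u$ of least norm. Every element of the weak closure of $Ku$ has norm at most $\|u\|$, hence exactly $\|u\|$. So $Ku$ is finite by Lemma \ref{lem:weak}(ii).

Let $P$ be the orthogonal projection onto the closure of the subspace of vectors with finite $K$-orbit. It commutes with $K$, so $Pw\in\cH^B$. The orbit $KPw$ is totally bounded, since $Pw$ is a limit of vectors with finite orbit. It is therefore finite, by Lemma \ref{lem:weak}(i) applied to $Pw$. As $K$ is connected, it fixes $Pw$. Thus $Pw=P_KPw=P_Kw$.

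It follows that $P$ has the constant value $P_Kw$ on $Kw$, and hence on its weak closure. So $u=Pu=P_Kw$.
\end{proof}

\begin{proposition} \label{prop:commute}
If $K$ and $L$ are connected and $J=\langle K,L\rangle$, then $P_KP_L=P_J$.
\end{proposition}

\begin{proof}
Let $w\in\cH^B$. By Lemma \ref{lem:weaklimit}, all terms of the sequence
\begin{equation*}
w,\quad P_Kw,\quad P_LP_Kw,\quad P_KP_LP_Kw,\quad\ldots
\end{equation*}
lie in $\Sigma(w)\cap\cH^B$. Their norms are nonincreasing and take finitely many values. A projection which preserves the norm of a vector fixes it, so the sequence is eventually constant. Its final value lies in $\cH^K\cap\cH^L=\cH^J$. This value is $P_Jw$, because $P_J$ sends every term to $P_Jw$.

Put $T=P_KP_LP_K-P_J$. Then $T^jw=(P_KP_LP_K)^jw-P_Jw=0$ for large $j$. Since $T$ is self-adjoint, $Tw=0$. As $T=TP_K$ and $\cH^K\subseteq\cH^B$, we get $T=0$. But $T=YY^*$ with $Y=P_KP_L-P_J$, so $Y=0$.
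\end{proof}

\subsection{A spectral gap for finite groups}
For a finite set $Y$, we give $\R Y$ the inner product in which $Y$ is an orthonormal basis.

\begin{proposition} \label{prop:gap}
Fix $r$ and $s$. Suppose that for each $N$ we are given a finite group $\Gamma_N$, a subgroup $B_N$ with at most $r$ double cosets, subgroups $K_{1,N},\ldots,K_{s,N}$ containing $B_N$, and a point $a_N$ of a finite $\Gamma_N$-set $Y_N$. Let $\Pi_N$ be the orthogonal projection of $\R Y_N$ onto
\begin{equation*}
(\R Y_N)^{K_{1,N}}+\cdots+(\R Y_N)^{K_{s,N}}.
\end{equation*}
If $|K_{i,N}a_N|\to\infty$ for every $i$, then $\|\Pi_Na_N\|\to0$.
\end{proposition}

\begin{proof}
It suffices to show that $\lim_\omega\|\Pi_Na_N\|=0$ for every nonprincipal ultrafilter $\omega$. Below, ``almost all'' refers to $\omega$.

Let $\Gamma$, $B$, $K_i$, $Y$ be the ultraproducts of $\Gamma_N$, $B_N$, $K_{i,N}$, $Y_N$, and let $a=(a_N)\in Y$. There are at most $r$ double cosets of $B$, and each is an ultraproduct of double cosets of the $B_N$. Hence every subgroup $K\supseteq B$ is an ultraproduct of subsets $K_N\subseteq\Gamma_N$. For almost all $N$, these subsets are subgroups containing $B_N$, and they satisfy the same inclusions as the finitely many groups $K$.

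Let $\cF$ be the finite set of connected subgroups $K$ for which $Ka$ is infinite. If $K,L\in\cF$, then $\langle K,L\rangle\in\cF$. Each $K_i$ contains a member of $\cF$, namely its connected subgroup of finite index. Also $\lim_\omega|K_Na_N|=\infty$ for $K\in\cF$.

The group $\Gamma$ acts on the Hilbert space ultraproduct $\cH$ of the spaces $\R Y_N$. We claim that $P_K$ is the ultraproduct of the $P_{K_N}$. The latter operator is an orthogonal projection with image in $\cH^K$. Conversely, suppose that $K$ fixes $h=(h_N)$. Choose $g_N\in K_N$ maximizing $\|g_Nh_N-h_N\|$. This maximum tends to $0$ along $\omega$, because $(g_N)\in K$. Since $P_{K_N}$ is the average over $K_N$, we obtain $\lim_\omega\|P_{K_N}h_N-h_N\|=0$. This proves the claim.

The norm of an ultraproduct of operators is the limit of their norms. So Proposition \ref{prop:commute} gives
\begin{equation*}
\lim_\omega\eta_N=0,\qquad\text{where}\quad
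\eta_N=\max_{K,L\in\cF}\big\|P_{K_N}P_{L_N}-P_{\langle K,L\rangle_N}\big\|.
\end{equation*}
Let $\xi\in\R Y_N$, and write $\xi_K=P_{K_N}\xi$. For almost all $N$ and all $K,L\in\cF$, with $J=\langle K,L\rangle$, we have $P_{J_N}\xi_K=P_{J_N}\xi_L=\xi_J$. Therefore
\begin{equation*}
\langle\xi_K,\xi_L\rangle=\langle\xi_K,P_{K_N}P_{L_N}\xi_L\rangle
\geqslant\|\xi_J\|^2-\eta_N\|\xi_K\|\|\xi_L\|\geqslant-\eta_N\|\xi_K\|\|\xi_L\|.
\end{equation*}
Put $\Delta_N=\sum_{K\in\cF}P_{K_N}$. Summing over the pairs $K\neq L$ and using the Cauchy--Schwarz inequality, we find
\begin{equation*}
\|\Delta_N\xi\|^2\geqslant(1-|\cF|\eta_N)\sum_{K\in\cF}\|\xi_K\|^2=(1-|\cF|\eta_N)\langle\Delta_N\xi,\xi\rangle .
\end{equation*}
Thus, for almost all $N$, each nonzero eigenvalue of the positive operator $\Delta_N$ is at least $1/2$. The image of $\Delta_N$ is $\sum_{K\in\cF}(\R Y_N)^{K_N}$, which contains the image of $\Pi_N$. Hence $\Pi_N\leqslant2\Delta_N$, and
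\begin{equation*}
\|\Pi_Na_N\|^2\leqslant2\sum_{K\in\cF}\|P_{K_N}a_N\|^2=2\sum_{K\in\cF}\frac1{|K_Na_N|}.
\end{equation*}
The right side tends to $0$ along $\omega$.
\end{proof}

\section{Injectivity of $k[G/A]$} \label{sec:inj}

In this section, $\C$ is admissible, $A$ is an open subgroup of $G$, and $a$ is the base point of $X=G/A$.

\subsection{Homomorphisms to $kX$}
For a smooth representation $W$, let $W^-$ be the sum of the subspaces $W^K$ over all open subgroups $K$ for which $Ka$ is infinite. It is stable under $A$. Let $Z_A(W)$ be the span of $W^-$ and the vectors $gw-w$, where $g\in A$ and $w\in W$.

\begin{lemma} \label{lem:functional}
Sending $\varphi$ to the functional $w\mapsto\varphi(w)(a)$ gives a bijection
\begin{equation*}
\Hom_G(W,kX)\longrightarrow\Hom_k(W/Z_A(W),k).
\end{equation*}
\end{lemma}

\begin{proof}
The functional is $A$-invariant. It kills $W^-$, since a finitely supported $K$-invariant function vanishes on every infinite $K$-orbit.

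Conversely, let $\lambda$ be a functional killing $Z_A(W)$, and put $\varphi(w)(ga)=\lambda(g^{-1}w)$. Suppose that $w$ is fixed by an open subgroup $K$. If $Kga$ is infinite, then $g^{-1}w\in W^{g^{-1}Kg}\subseteq W^-$. So $\varphi(w)$ is supported on the finite $K$-orbits, and its support is finite by Lemma \ref{lem:group}(iv). The two constructions are mutually inverse.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:smooth} and \ref{thm:selfinj}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $V\subseteq W$ be smooth representations, let $\varphi:V\to kX$ be a homomorphism, and put $\lambda(v)=\varphi(v)(a)$. By Lemma \ref{lem:functional}, $\varphi$ extends to $W$ provided that $\lambda$ vanishes on $V\cap Z_A(W)$.

We first show that $\lambda$ vanishes on $V\cap W^-$. Let $v=w_1+\cdots+w_s\in V$, where $w_i$ is fixed by an open subgroup $K_i$ and $K_ia$ is infinite. Suppose that $\lambda(v)\neq0$. Choose a $\Q$-linear map $\theta:k\to\Q$ with $\theta(\lambda(v))=1$, and let $f=\theta\circ\varphi(v)\in\Q X$. Then $f(a)=1$.

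Choose $n$ with $U_n\subseteq A\cap K_1\cap\cdots\cap K_s$. For $N\geqslant n$, let $B_N$ and $K_{i,N}$ be the images of $U_n\cap F_N$ and $K_i\cap F_N$ in $G_N$. The group $G_N$ acts on $Y_N=F_Na$, and $|K_{i,N}a|\to\infty$ because $G=\bigcup F_N$. By Lemma \ref{lem:group}(iii), Proposition \ref{prop:gap} applies with $\Gamma_N=G_N$ and $a_N=a$.

Maschke's theorem gives a $G_N$-equivariant projection $p_N:W^{U_N}\to V^{U_N}$. We have
\begin{equation*}
f=\sum_{i=1}^s\theta\circ\varphi(p_Nw_i),
\end{equation*}
and the $i$-th term is invariant under $K_i\cap F_N$. So the restriction $f_N$ of $f$ to $Y_N$ lies in the image of $\Pi_N$. It follows that
\begin{equation*}
1=\langle f_N,a\rangle=\langle f_N,\Pi_Na\rangle\leqslant\|f\|\,\|\Pi_Na\|,
\end{equation*}
where the $\ell^2$-norm $\|f\|$ is finite and independent of $N$. This contradicts Proposition \ref{prop:gap}.

Now let $v\in V\cap Z_A(W)$. Write $v=w+\sum_j(g_jw_j-w_j)$ with $w\in W^-$ and $g_j\in A$. Choose $N$ so that all the $g_j$ lie in $F_N$ and $U_N$ fixes $v$, $w$ and all the $w_j$. Let $e$ be the operator on $W^{U_N}$ which averages over the image of $A\cap F_N$ in $G_N$. Then $ev=ew\in V\cap W^-$, and so $\lambda(v)=\lambda(ev)=0$.
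\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfinj}]
By local Noetherianity, all projective modules are injective if and only if all the modules $k\C e_m$ are. Theorem \ref{thm:smooth} and Lemma \ref{lem:adj} show that $\Psi(kX_m)$ is an injective hull of $k\C e_m$. Hence $k\C e_m$ is injective if and only if
\begin{equation*}
k\C(m,n)=(kX_m)^{U_n}\quad\text{for all }n.
\end{equation*}
The right side has a basis consisting of the sums of the finite $U_n$-orbits, and $U_n$ fixes every point of $\C(m,n)$. So these equalities, for all $m$, are the closure condition.
\end{proof}

\section{Structure of injective modules} \label{sec:class}

In this section, $\C$ is admissible.

\subsection{Permutation representations cogenerate}

\begin{lemma} \label{lem:cogen}
Every nonzero smooth representation $W$ has a nonzero homomorphism to $k[G/A]$ for some open subgroup $A$.
\end{lemma}

\begin{proof}
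The subspace $Z_A(W)$ is unchanged if we regard $W$ as a representation over $\Q$. By Lemma \ref{lem:functional}, we may therefore assume that $k=\Q$. By Theorem \ref{thm:smooth}, we may replace $W$ by the subrepresentation generated by a nonzero vector $w\in W^{U_n}$.

For $N\geqslant n$, the span of $F_Nw$ is a finite dimensional representation of $G_N$. Give it an invariant inner product $\langle\ ,\ \rangle_N$ in which $w$ has norm 1. For fixed $v,v'\in W$, the numbers $\langle v,v'\rangle_N$ are defined for large $N$ and are bounded, since $v$ and $v'$ are linear combinations of translates of $w$. Their limit along a nonprincipal ultrafilter is a $G$-invariant positive semidefinite form on $W$. We obtain a real Hilbert space $\cH$ with an isometric action of $G$, and an equivariant map $W\to\cH$ whose image has dense real span. We keep the name $w$ for the image of $w$, which is a unit vector.

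We apply Lemma \ref{lem:weak} with $B=U_n$. Let $u$ be a nonzero element of $\Sigma(w)$ of least norm, and let $A$ be its stabilizer. If $h$ is in the real span of $Gw$ and $g$ fixes $h$, then $\|gu-u\|\leqslant2\|u-h\|$. When $h$ is close enough to $u$, this forces $gu=u$. Hence $A$ is open.

Let $h\in Gw$, and consider the set of $u'$ in the weak closure of $Gu$ with $\langle h,u'\rangle\neq0$. It is weakly closed, because $\langle h,u'\rangle$ takes finitely many values. Its elements are nonzero and have norm at most $\|u\|$, hence exactly $\|u\|$. So this set is finite. Therefore
\begin{equation*}
h\longmapsto\sum_{gA\in G/A}\langle h,gu\rangle\,gA
\end{equation*}
defines a $G$-map $W\to\R[G/A]$. It is nonzero, since $u\neq0$ and the span of $Gw$ is dense. Composing with a suitable $\Q$-linear map $\R\to\Q$ finishes the proof.
\end{proof}

\subsection{Smooth representations}
For open subgroups $K$ and $L$, write $L\preceq K$ if $K$ has a finite orbit on $G/L$. Equivalently, a subgroup of finite index in $K$ lies in a conjugate of $L$. This relation is transitive.

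\begin{lemma} \label{lem:comm}
(i) Every open subgroup $K$ has finite index in a self-commensurating subgroup $\widehat K$.

(ii) The relation $\preceq$ is a partial order on conjugacy classes of self-commensurating subgroups.
\end{lemma}

\begin{proof}
(i) Let $\widehat K$ be the set of $g$ for which $KgK/K$ is finite. It is closed under multiplication, and $\widehat K/K$ is finite by Lemma \ref{lem:group}(iv). Left multiplication by $g\in\widehat K$ is injective on $\widehat K/K$, hence bijective, so $g^{-1}\in\widehat K$. Thus $\widehat K$ is a group. If $g\widehat K$ has finite $\widehat K$-orbit, then $gK$ has finite $K$-orbit, and so $g\in\widehat K$.

(ii) Suppose that $L\preceq K\preceq L$. After conjugating $L$, we may assume that $K\cap L$ has finite index in $K$. Then every point of $G/K$ with finite $L$-orbit has finite $K$-orbit, and so is the base point. Such a point exists, so the $L$-orbit of the base point consists of that point alone. Thus $L\subseteq K$, with finite index. Every point of $K/L$ now has finite $L$-orbit, whence $K=L$.
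\end{proof}

\begin{proposition} \label{prop:smooth}
(i) Each $M(K,\sigma)$ is injective of finite length, and its socle $S(K,\sigma)$ is simple. The assignment $(K,\sigma)\mapsto S(K,\sigma)$ is a bijection from conjugacy classes of pairs to isomorphism classes of simple smooth representations.

(ii) Every composition factor $S(L,\tau)$ of $M(K,\sigma)/S(K,\sigma)$ satisfies $L\prec K$.

(iii) For each $K$, only finitely many conjugacy classes of self-commensurating subgroups $L$ satisfy $L\preceq K$.
\end{proposition}

\begin{proof}
The kernel of $\sigma$ is open and normal in $K$, so it has finite index by Lemma \ref{lem:group}(iv). Thus $M(K,\sigma)$ is a direct summand of $k[G/\Ker\sigma]$, and is injective of finite length. Likewise, for any open $A$, decomposing $k[\widehat A/A]$ shows that $k[G/A]$ is a finite direct sum of representations $M(\widehat A,\sigma)$.

We have $\Hom_G(M(K,\sigma),M(L,\tau))=\Hom_K(\sigma,M(L,\tau))$. A finite dimensional $K$-stable subspace of $M(L,\tau)=\bigoplus_{gL}g\tau$ is supported on finite $K$-orbits in $G/L$. Hence
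\begin{equation} \label{eq:hom}
\Hom_G(M(K,\sigma),M(L,\tau))=
\begin{cases}
0&\text{if }L\not\preceq K,\\
\Hom_K(\sigma,\tau)&\text{if }L=K.
\end{cases}
\end{equation}
So $M(K,\sigma)$ is indecomposable, and being injective it has simple socle. By \eqref{eq:hom} and Lemma \ref{lem:comm}(ii), it determines $(K,\sigma)$ up to conjugacy. By Lemma \ref{lem:cogen}, every simple smooth representation embeds in some $M(K,\sigma)$. This proves (i).

A representation of finite length has $S(L,\tau)$ as a composition factor if and only if it has a nonzero map to $M(L,\tau)$. By \eqref{eq:hom}, every nonzero map $M(K,\sigma)\to M(K,\tau)$ is an isomorphism, and (ii) follows.

If $L\preceq K$, then the sum of a finite $K$-orbit defines a nonzero map $k[G/K]\to k[G/L]$. So $k[G/K]$ has a composition factor $S(L,\tau)$. Now (iii) follows from Lemma \ref{lem:length}.
\end{proof}

Define the \emph{height} of a self-commensurating subgroup $K$ to be the largest $h$ for which there is a chain $K_0\prec\cdots\prec K_h=K$ of such subgroups. The height of a nonzero smooth representation $W$ of finite length is the largest height of a group $K$ such that some $S(K,\sigma)$ is a composition factor of $W$. The zero representation has height $-1$.

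\begin{lemma} \label{lem:height}
Let $W$ be a nonzero smooth representation of finite length and height $h$. Its injective hull $M$ is a finite direct sum of representations $M(K,\sigma)$, and $M/W$ has height less than $h$. Consequently, $W$ has a resolution of length at most $h$ by such sums. If $W$ is generated by $W^{U_m}$, then $h$ is at most the height of $\widehat U_m$.
\end{lemma}

\begin{proof}
The hull $M$ is the injective hull of the socle of $W$, and $M/W$ is a quotient of $M$ modulo its socle. So the first assertions follow from Proposition \ref{prop:smooth}. Suppose that $W$ is generated by $W^{U_m}$ and has $S(L,\tau)$ as a composition factor. Then $M(L,\tau)^{U_m}\neq0$, so $U_m$ has a finite orbit on $G/L$, and $L\preceq\widehat U_m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

\begin{lemma} \label{lem:support}
The support condition holds if and only if $\Psi(k[G/K])$ is finitely generated for every open subgroup $K$.
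\end{lemma}

\begin{proof}
Let $Z_n$ be the finite set of points of $G/K$ with finite $U_n$-orbit, and let $V=\Psi(k[G/K])$. The sums of the $U_n$-orbits in $Z_n$ form a basis of $V(n)$.

Suppose that $l$ is as in the support condition, and $n\geqslant l$. Since $F_n$ normalizes $U_n\subseteq U_l$, the group $U_n$ fixes $Z_n$ pointwise. So $V(n)=kZ_n$ is spanned by the $F_n$-translates of $V(l)$, and $V$ is finitely generated.

Conversely, suppose that $V$ is generated in degrees $\leqslant j$. For $n\geqslant j$, the space $V(n)$ is spanned by the $F_n$-translates of $V(j)$, and so $Z_n\subseteq F_nZ_j$. Take $l\geqslant j$ such that $U_l$ fixes $Z_j$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) By Lemma \ref{lem:adj}, $I(K,\sigma)$ is injective, and any two of its nonzero submodules meet nontrivially. So it is indecomposable. It determines $(K,\sigma)$, because $\Phi(I(K,\sigma))=M(K,\sigma)$.

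Let $I$ be an indecomposable injective module. If $I$ has nonzero torsion, then it contains a nonzero finite dimensional submodule. It is the injective hull of that submodule, and so is finite dimensional. Otherwise $I$ is an essential submodule of $\Psi\Phi(I)$, and hence equal to it. By Lemma \ref{lem:length}, $\Phi(I)$ contains a simple representation $S(K,\sigma)$. Then $I$ contains $\Psi(S(K,\sigma))$, whose injective hull is $I(K,\sigma)$ by Lemma \ref{lem:adj}. Thus $I\cong I(K,\sigma)$.

(ii) Clearly (a) implies (b). Assume (b), and let $K\supseteq U_n$ be an open subgroup. Let $V$ be the submodule of $\Psi(k[G/K])$ generated by the base point in degree $n$. Then $\Phi(V)=k[G/K]$, so $\Psi(k[G/K])$ is an essential extension of $V$. It therefore embeds in any finitely generated injective module containing $V$. So it is finitely generated, and (c) follows from Lemma \ref{lem:support}.

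Assume (c). By Lemma \ref{lem:support}, every $I(K,\sigma)$ is finitely generated. We prove that a finitely generated module $V$ has the required resolution by induction on the height of $\Phi(V)$. If $\Phi(V)=0$, then $V$ is finite dimensional and the result is known. Otherwise, let $M$ be the injective hull of $\Phi(V)$. Embed the torsion submodule of $V$, which is finite dimensional, in a finite dimensional injective module $J$, and extend this embedding to a map $V\to J$. The resulting map
\begin{equation*}
V\longrightarrow J\oplus\Psi(M)
\end{equation*}
is a monomorphism to a finitely generated injective module. Its cokernel $V'$ satisfies $\Phi(V')=M/\Phi(V)$. By Lemma \ref{lem:height}, the induction hypothesis applies to $V'$.
\end{proof}

\section{Applications to classical categories} \label{sec:classical}

In this section, $\C$ is a classical category.

\subsection{Moving elements into low degree}
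In each case $E_n=E_0\oplus E^n$, where $E$ is $R$ or $R\oplus R$, and $E_0=0$ except in case (4). We take $\alpha_n$ to be the standard inclusion. The group $\GL_n(\Z)$ maps to $G_n$: a matrix $g$ acts by $g$ on $R^n$, or by $g\oplus(g^t)^{-1}$ on $R^n\oplus R^n$, and trivially on $E_0$. In particular, $G_n$ contains the permutations of the $n$ copies of $E$.

\begin{lemma} \label{lem:classical}
(i) The group $G_n$ is transitive on $\C(m,n)$.

(ii) A morphism $m\to N$ with image in $E_n$, where $n\leqslant N$, lies in $\C(m,n)$.

(iii) Let $l=2|R|^s$ and $N\geqslant l$. Any $s$ elements of $E_N$ can be moved simultaneously into $E_l$ by an element of $G_N$.
\end{lemma}

\begin{proof}
(i) For $\VI(R)$ and $\VIC(R)$, a complement of $R^m$ in $R^n$ is isomorphic to $R^{n-m}$ by the Krull--Schmidt theorem. For $\SI(R)$, the orthogonal complement of the image has a symplectic basis, because $R$ is a product of local rings. In case (4), we use Witt's theorem.

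(ii) This is immediate from the definitions.

(iii) The components of the given elements in the first summand $R^N$ form an $N\times s$ matrix. By repeatedly subtracting a nonzero row from an equal row, and then permuting the rows, we make all rows after the first $|R|^s$ zero. If $E=R\oplus R$, we then do the same to the second components, using only the coordinates after the first $|R|^s$. This leaves the first components unchanged.
\end{proof}

By (ii) and (iii), for large $n$ every $G_{n+1}$-orbit on $\C(m,n+1)^2$ comes from $\C(m,n)^2$. The maps in (A3) are thus eventually surjections between finite sets, and so are eventually bijective. Hence $\C$ is admissible.

The group $G$ acts on $E_\infty=\bigcup E_n$. The set $X_m$ consists of maps $E_m\to E_\infty$, and $U_n$ is the pointwise stabilizer of $E_n$. Any $g\in G_N$ lifts to the element $g\oplus1\in F_N$ which is the identity on the copies of $E$ with index greater than $N$.

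\subsection{Proof of Theorem \ref{thm:classical}}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
(i) If the image of $\beta\in X_m$ is not contained in $E_n$, then permuting the indices greater than $n$ produces infinitely many elements of $U_n\beta$. By Lemma \ref{lem:classical}(ii), the closure condition holds, and Theorem \ref{thm:selfinj} applies.

(ii) We verify the support condition. Let $K\supseteq U_m$, and let $\pi:X_m\to G/K$ be the natural map. Take $l$ as in Lemma \ref{lem:classical}(iii) with $s=|E_m|$. Let $n\geqslant l$, and suppose that $z=\pi(\beta)$ has finite $U_n$-orbit.

Write $\beta=\beta'+\beta''$, where $\beta'$ is the component in $E_n$ and $\beta''$ is the component in the copies of $E$ with index greater than $n$. After applying an element $g\oplus1\in F_n$, we may assume that $\beta'$ has image in $E_l$. The $U_n$-orbit of $z$ is still finite, because $F_n$ normalizes $U_n$. We claim that $U_l$ now fixes $z$.

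The finitary symmetric group on the indices greater than $n$ lies in $U_n$. The stabilizer of $z$ in this group has finite index, so it contains all even permutations. Let $u\in U_l$. Choose $N\geqslant n$ with $u\in F_N$ and $\beta\in\C(m,N)$, and put $u'=u_N\oplus1$. Then $u\beta=u'\beta$, and so $uz=u'z$. Choose an even permutation $\tau$ of the indices greater than $n$ which moves $n+1,\ldots,N$ beyond $N$. Then $u'$ fixes $\tau\beta=\beta'+\tau\beta''$, and $z=\tau z=\pi(\tau\beta)$. Hence $uz=u'z=z$. This proves the claim, and Theorem \ref{thm:class}(ii) applies.

(iii) The functor $\s$ is exact, so $\q$ preserves injectives. By (i), it remains only to embed $k\C e_{m+1}$ in $\q(k\C e_m)$. Recall that $\iota(\alpha)=1_E\oplus\alpha$. For $\beta\in\C(m+1,n+1)$, put
\begin{equation*}
\rho(\beta)=\begin{cases}\alpha&\text{if }\beta=\iota(\alpha)\text{ with }\alpha\in\C(m,n),\\0&\text{otherwise.}\end{cases}
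\end{equation*}
Suppose that $\iota(\gamma)\beta=\iota(\alpha')$. Since $\gamma$ is injective, $\beta=1_E\oplus\alpha$ for an additive map $\alpha$ with $\gamma\alpha=\alpha'$. By Lemma \ref{lem:classical}(i) and (ii), $\alpha$ is a morphism. It follows that $\rho$ is a homomorphism $\s(k\C e_{m+1})\to k\C e_m$.

The adjoint of $\rho$ sends $v\in k\C(m+1,n)$ to the element $\gamma\mapsto\rho(\gamma v)$ of
\begin{equation*}
\q(k\C e_m)(n)=\Hom_\C(\s(k\C e_n),k\C e_m).
\end{equation*}
If $v\neq0$, then some $\gamma\in G_n$ takes a morphism in the support of $v$ to one of the form $\iota(\alpha)$, and then $\rho(\gamma v)\neq0$. So the adjoint is a monomorphism.
\end{proof}

\subsection{Open subgroups over a finite field}
From now on, $R=\F$. For $\VIC$, subspaces and complements are understood to respect the decomposition into two summands.

Every space $D$ embeds in some $E_n$, and $G_n$ is transitive on $\Emb(D,E_n)$. For forms, transitivity is Witt's theorem \cite[Theorem 7.4]{Taylor}. For $\VIC$, it reduces to the following elementary fact: two linear surjections from $\F^n$ to the same space which agree on a subspace differ by an automorphism fixing that subspace pointwise. Consequently:
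\begin{itemize}
\item[(W)] every isomorphism between finite subspaces of $E_\infty$ is induced by an element of $G$, and an embedding of a space $D$ in $E_\infty$ extends to any space containing $D$.
\end{itemize}

For a finite subspace $D\subseteq E_\infty$, let $U_D$ and $G_D$ be its pointwise and setwise stabilizers. Then $G_D/U_D=\Aut(D)$. Given two spaces containing $D$, their vector space pushout over $D$ can be given a structure extending both, by declaring chosen complements of $D$ to be orthogonal. Together with (W), this shows:
\begin{itemize}
\item[(W$'$)] if $Y$ and $Y'$ are finite subspaces containing $D$, then $uY\cap Y'=D$ for some $u\in U_D$.
\end{itemize}
In particular, every vector outside $D$ has infinite $U_D$-orbit.

The next lemma is familiar in model theory as weak elimination of imaginaries for the classical geometries; compare \cite{CH}.

\begin{lemma} \label{lem:open}
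For every open subgroup $K$, there is a finite subspace $D$ with $U_D\subseteq K\subseteq G_D$.
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be finite subspaces. Put $D_0=D\cap D'$ and $J=\langle U_D,U_{D'}\rangle$. We claim that $J=U_{D_0}$. It suffices to show that $J$ is transitive on the embeddings $y:D\to E_\infty$ which are the identity on $D_0$.

Call $y$ \emph{generic} if $y(D)\cap(D+D')=D_0$. Every $J$-orbit contains a generic embedding. Indeed, by (W$'$) we can apply an element of $U_D$ to arrange that $(y(D)+D)\cap(D+D')=D$, and then $y(D)\cap D'=D_0$. We next apply an element of $U_{D'}$ to arrange that $(y(D)+D')\cap(D+D')=D'$. This preserves $y(D)\cap D'$, so $y$ is now generic.

Let $y$ and $y'$ be generic, and write $D=D_0\oplus Z$. Give the external direct sum $(D+D')\oplus Z$ the structure which extends those of its two summands, and in which $z\in Z$ pairs with $D$ as $y(z)$ does and with $D'$ as $y'(z)$ does. These prescriptions agree on $D_0$. Embed this space in $E_\infty$ over $D+D'$, and let $y''$ be the restriction of the embedding to $D_0\oplus Z$. By (W), $y''\in U_Dy$ and $y''\in U_{D'}y'$. This proves the claim.

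By the claim, there is a smallest finite subspace $D$ with $U_D\subseteq K$. If $g\in K$, then $U_{gD}=gU_Dg^{-1}\subseteq K$, and so $gD=D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

\begin{proof}[Proof of Theorem \ref{thm:field}]
We may identify $G/G_{D'}$ with the set of subspaces isomorphic to $D'$. Such a subspace has finite $U_D$-orbit exactly when it is contained in $D$. Hence each $G_D$ is self-commensurating, and $G_{D'}\preceq G_D$ if and only if $D'$ embeds in $D$. By Lemma \ref{lem:open}, there are no other self-commensurating subgroups. Thus $G_D$ has height $\dim_\F D$.

Let $K$ be an open subgroup of finite index in $U_D$, and choose $D'$ with $U_{D'}\subseteq K\subseteq G_{D'}$. The vectors of $D'$ have finite $U_D$-orbits, so $D'\subseteq D$ and $K=U_D$. Therefore every finite dimensional smooth representation $\sigma$ of $G_D$ factors through $\Aut(D)$, and
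\begin{equation*}
M(G_D,\sigma)=k\Emb(D,E_\infty)\otimes_{k\Aut(D)}\sigma.
\end{equation*}
Its $U_n$-fixed vectors are those supported on subspaces of $E_n$. The classification in (i) now follows from Theorem \ref{thm:class}(i). The indecomposable summands of $k\C e_m$ are the modules with $D=E_m$, which gives the statement about projectivity.

For (ii), note that $\Phi(V)$ is generated by its $U_m$-fixed vectors and that $\widehat U_m=G_{E_m}$. By Lemma \ref{lem:height}, $\Phi(V)$ has a resolution of length at most $\dim_\F E_m$ by finite sums of representations $M(G_D,\sigma)$. Apply $\Psi$ and precompose with the unit $V\to\Psi\Phi(V)$. The resulting complex consists of finitely generated modules and becomes exact under $\Phi$. So its homology is finite dimensional.
\end{proof}

\section{Necessity of the hypotheses} \label{sec:sharp}

It is shown in \cite[Section 3.2]{GL} that $k\C e_0$ is not injective for $\FI$ in positive characteristic. Here we examine the other hypotheses.

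\subsection{The closure condition}
Let the object $n$ stand for the set $[n+1]$. Let $G_n$ consist of the permutations fixing $n+1$, and for $m<n$ let $\C(m,n)$ consist of the injections $[m+1]\to[n+1]$ which miss $n+1$. This category is admissible, and $X_0$ is the set of positive integers. For $n\geqslant1$, the point $n+1$ is fixed by $U_n$ but does not lie in $\C(0,n)=[n]$. So the closure condition fails, and $k\C e_0$ is not injective.

\subsection{The support condition}
Let the object $n$ stand for the set
\begin{equation*}
E_n=[n]^3\cup\{(n+1,n+1,1)\}.
\end{equation*}
Morphisms are the injections which preserve second coordinates, and under which two points have the same first coordinate if and only if their images do.

For $m<n$, a morphism $m\to n$ misses the extra point of $E_n$, whose second coordinate is too large. Any partial bijection of $[n]^3$ respecting the above structure extends to an element of $G_n$. Hence $\C$ is admissible. Every point outside $E_n$ has infinite $U_n$-orbit, so the closure condition holds.

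The group $G$ acts transitively on the set of first coordinates, with open stabilizers. The first coordinate $n+1$ is fixed by $U_n$ and by $F_n$, but it is not fixed by $U_l$ when $l<n$. So the support condition fails. For this category, all projective modules are injective, yet $\C\module$ does not have enough injectives.

\subsection{The bijectivity condition}
By \cite[Corollary 3.2]{GL}, the module $k\C e_0$ is injective when $\C$ is locally Noetherian, satisfies (A2), and has $0$ as an initial object. These hypotheses do not suffice for the other projective modules, even when (A1) and the closure condition are added. (The definition of the closure condition uses only (A1) and (A2).)

Let $0$ be initial, and let $\C(1,n)=\{\pm1\}\times[n]$. For $2\leqslant m\leqslant n$, let $\C(m,n)$ consist of the pairs $(\varepsilon,f)$ with $\varepsilon\in\{\pm1\}^n$ and $f:[m]\to[n]$ injective. Composition is given by
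\begin{gather*}
(\varepsilon',f')(\varepsilon,f)=(\varepsilon'\cdot f'_*\varepsilon,\,f'f),\\
(\varepsilon,f)(s,i)=(s\varepsilon_{f(i)},f(i)),\qquad(s,i)(s',1)=(ss',i),
\end{gather*}
where $f'_*\varepsilon$ is extended by $1$ outside the image of $f'$. We take $\alpha_n$ to be the standard inclusion with trivial signs.

Conditions (A1) and (A2) are clear. For $n\geqslant2$, the group $U_n$ acts by permuting the indices greater than $n$, and the closure condition follows by inspection. In degrees $\geqslant2$, each $k\C e_m$ restricts to a finitely generated module over the category $\FI_2$ of injections with 2-colored complement. That category is locally Noetherian \cite[Section 7.1]{SS-Grobner}, and hence so is $\C$.

Put $d_i=(-1,i)-(1,i)$. Enlarge $k\C e_1$ to a module $V$ by adjoining a basis vector $\xi_n$ in each degree $n\geqslant2$, with
\begin{equation*}
(\varepsilon,f)\xi_m=\xi_n+\sum_{i:\,\varepsilon_i=-1}d_i\qquad\text{for }(\varepsilon,f)\in\C(m,n).
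\end{equation*}
This respects composition, because $(\varepsilon,f)d_i=\varepsilon_{f(i)}d_{f(i)}$. A complement to $k\C e_1$ in $V$ would contain an element $\xi_2+p$ with $p\in k\C(1,2)$, and the image $\xi_3+p$ of this element would be fixed by $G_3$. But the sign change at the index $3$ adds $d_3$ to it. So $k\C e_1$ is not injective.

\begin{remark}
We do not know how far (A2) can be weakened. In particular, we do not know whether the analogue of Theorem \ref{thm:smooth} holds for every amenable oligomorphic group. It does not hold for every oligomorphic group. For the homeomorphism group of the Cantor set, the inclusion of the constants in the locally constant functions does not split, because a retraction would be an invariant finitely additive measure of total mass 1.
\end{remark}

\end{document}
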